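\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Iso}{\mathrm{Iso}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}

\begin{document}
\title[Compact sets and Haar nullness]{On Polish groups whose compact subsets are Haar null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether the compact subsets of a Polish group that is not locally compact must be Haar null. We prove that they are when the group is a closed subgroup of the isometry group of a separable locally compact metric space. This decides the question, and its Baire category analogue, for all closed subgroups of $S_\infty$. We reach the same conclusion for residually solvable groups, residually locally compact groups and groups of smooth diffeomorphisms. Finally, we show that every compact \emph{subgroup} of an arbitrary non-locally compact Polish group is Haar null. The question for arbitrary compact subsets of arbitrary Polish groups remains open.
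\end{abstract}

\maketitle

\section{Introduction}

A Polish group that is not locally compact has no Haar measure. Christensen \cite{Ch} observed that one can nevertheless speak of its sets of measure zero, and Darji \cite{Da} introduced a parallel notion for Baire category. We use the standard two-sided versions of these notions; see the survey \cite{EN}.

\begin{dfn}
A Borel subset $A$ of a Polish group $G$ is {\bf Haar null} if there is a Borel probability measure $\mu$ on $G$ with
\[\mu(gAh)=0\quad\text{for all } g,h\in G.\]
It is {\bf Haar meager} if there are a non-empty compact metric space $C$ and a continuous $\phi\colon C\to G$ such that $\phi^{-1}(gAh)$ is meager for all $g,h\in G$.
\end{dfn}

We call $G$ {\bf compact-null} if all of its compact subsets are Haar null. In a locally compact group the Haar null sets are the sets of Haar measure zero, so such a group is never compact-null. The problem we study is whether there is any other obstruction.

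\begin{prob}\label{Problem}
Is every non-locally compact Polish group compact-null?
\end{prob}

The same question for Haar meager sets is \cite[Question 6]{DRVV}. A closed Haar null set is Haar meager: restrict $\mu$ to a compact set of positive measure and let $C$ be the support of the restriction. So a positive answer to Problem \ref{Problem} for a given group answers both questions for that group. The published results known to us, surveyed in \cite[Section 6.4]{EN}, give positive answers for:
\begin{enumerate}
\item[(i)] abelian groups \cite{Ch};
\item[(ii)] groups with a compatible two-sided invariant metric \cite{Do};
\item[(iii)] $S_\infty$, in the case of the category question \cite{DV}.
\end{enumerate}
If one translates on a single side, the answer is positive for all groups \cite[Proposition 6.4.3]{EN}. The difficulty is therefore conjugation, which can shrink sets. For instance, in the countable power of the affine group of the line, every compact set of translations is conjugate to a subset of one fixed compact set.

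Our main result is the following.

\begin{thm}\label{T:1}
Let $G$ be a closed subgroup of the isometry group of a separable locally compact metric space. If $G$ is not locally compact, then every compact subset of $G$ is Haar null, and hence Haar meager.
\end{thm}

In particular, both questions have a positive answer for the automorphism group of every countable structure. The proof also yields closure properties which reach other groups.

\begin{thm}\label{T:2}
Let $\mathcal C$ be the class of Polish groups that are locally compact or compact-null, and let $G$ be a Polish group.
\begin{enumerate}
\item If $N$ is a closed normal subgroup of $G$ and $N,G/N\in\mathcal C$, then $G\in\mathcal C$.
\item If the closed normal subgroups $N$ with $G/N\in\mathcal C$ have trivial intersection, then $G\in\mathcal C$.
\item If the continuous homomorphisms from $G$ into solvable or locally compact Polish groups separate points, then $G\in\mathcal C$.
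\item The group of $C^\infty$ diffeomorphisms of a closed connected manifold of positive dimension is compact-null.
\end{enumerate}
\end{thm}

Our last theorem makes no assumption on the group, and restricts the compact set instead.

\begin{thm}\label{T:3}
Every compact subgroup of a non-locally compact Polish group is Haar null.
\end{thm}

We do not solve Problem \ref{Problem} for all Polish groups. At the end of the paper we prove a further restriction that any counterexample to the category question must satisfy.

We take our main class of groups from the work of Kechris, Malicki, Panagiotopoulos and Zielinski \cite{KMPZ}, who characterize local compactness, within the class of Theorem \ref{T:1}, by essential countability of orbit equivalence relations. Our argument resembles theirs in outline. They locate the failure of local compactness in the orbits of small subgroups, and they amplify it on an infinite product. The product is either a Bernoulli shift, whose coordinates are moved by a right-Cauchy sequence or by elements of a small subgroup, or a power of a probability space, where an event that each coordinate defeats with a fixed probability is null. Here the amplification takes place in a random infinite product of elements of the group itself. We also need control of the conjugating element. It comes from Haar measures on quotients in Section \ref{S:main}, and from a right-Cauchy sequence in Section \ref{S:criterion}.

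Three other ingredients have earlier sources. Infinite convolutions are a standard way to produce witnessing measures \cite{Ch,So}. The packing argument in Lemma \ref{L:metric} is a variation on the known arguments for (ii). The descent in part (D) of Section \ref{S:main} is modeled on the ranks of Deissler \cite{De} and Malicki \cite{Ma}.

\section{Proof of Theorem \ref{T:1}}\label{S:main}

{\bf (A)} All groups in this paper are Polish. A \emph{neighborhood} is an open symmetric neighborhood of the identity. We fix a compatible left-invariant metric $d$ on $G$ and write $B(r)=\{g: d(g,1)<r\}$. The metric
\[D(x,y)=d(x,y)+d(x^{-1},y^{-1})\]
is compatible and complete. We use the following standard facts.

\begin{enumerate}
\item[(F1)] $G$ is locally compact iff it is $\sigma$-compact, iff some neighborhood can be covered by finitely many left translates of each neighborhood.
\item[(F2)] If $H\le G$ is closed and $V\subseteq G$ is open, then every compact subset of the image of $V$ in $G/H$ is the image of a compact subset of $V$ \cite[IX.2, Proposition 18]{Bo}.
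\item[(F3)] Suppose that $G/H$ is locally compact. Then $G=CH$ for some $\sigma$-compact $C$. Moreover, for every neighborhood $V$ there is a compact $C$ such that $C(H\cap V)$ contains a neighborhood.
\end{enumerate}

Fact (F3) follows from (F2). For its second part, choose a neighborhood $V'$ with $V'^2\subseteq V$, and a compact $C\subseteq V'$ whose image contains an open set around the coset $H$. An element of $V'$ whose coset lies in that open set belongs to $C(H\cap V)$. By (F1) and (F3), if $G/H$ and $H$ are locally compact then so is $G$.

The first lemma amplifies small probabilities to zero.

\begin{lem}\label{L:amplify}
Let $K\subseteq G$ be compact and let $W$ be a neighborhood. Suppose that for all $a,b\in G$, every neighborhood $V$ and every $\varepsilon>0$ there is a probability measure $\nu$, with compact support contained in $V$, such that
\[\nu(g\,aKb\,h)\le\varepsilon\quad\text{for all } g,h\in W.\]
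Then $K$ is Haar null.
\end{lem}

\begin{proof}
Fix $r>0$ with $B(2r)\subseteq W$. Let $(a_n,b_n)_{n\ge1}$ list the pairs from a countable dense subset of $G$, each infinitely often. Inductively choose $\nu_n$ as in the hypothesis for $a_n,b_n$ and $\varepsilon=1/n$. We take its support $C_n\subseteq B(2^{-n-1}r)$ so close to $1$ that
\begin{equation}\label{E:conv}
D(p,px)<2^{-n}\quad\text{for all } p\in C_1\cdots C_{n-1},\ x\in C_n.
\end{equation}
The product $x=x_1x_2\cdots$ converges uniformly on $\prod_n C_n$. Let $\mu$ be its distribution under $\prod_n\nu_n$.

Given $g,h\in G$, there are infinitely many $n$ with $g\in B(r)a_n$ and $h\in b_nB(r)$. For such an $n$, write $x=px_nt$, where $p=x_1\cdots x_{n-1}$ and $t=x_{n+1}x_{n+2}\cdots$ lie in $B(r)$. Then $x\in gKh$ iff
\[x_n\in(p^{-1}ga_n^{-1})\,a_nKb_n\,(b_n^{-1}ht^{-1}),\]
and both bracketed elements lie in $W$. By Fubini's theorem $\mu(gKh)\le1/n$. Hence $\mu(gKh)=0$.
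\end{proof}

\begin{lem}\label{L:lift}
Let $H$ be a closed subgroup of $G$. Then $G$ is compact-null in each of the following cases:
\begin{enumerate}
\item $H$ is normal and $G/H$ is compact-null;
\item $G/H$ is locally compact and $H$ is compact-null.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\subseteq G$ be compact. For (1), take a witnessing measure for the image of $K$ and push it to $G$ by a Borel section of the quotient map.

For (2), write $G=CH=HC^{-1}$ with $C$ $\sigma$-compact. The set $S=H\cap C^{-1}KC$ is $\sigma$-compact. Haar null sets are closed under countable unions \cite{EN}, so $S$ is Haar null in $H$, with witness $\mu$, say. Given $g,h\in G$, write $g=h_1c_1^{-1}$ and $h=c_2h_2$ with $h_i\in H$ and $c_i\in C$. Then $gKh\cap H\subseteq h_1Sh_2$, so $\mu(gKh)=0$.
\end{proof}

\begin{lem}\label{L:disjoint}
Suppose that $G$ is not locally compact. For every compact $K\neq\emptyset$ and every neighborhood $V$ there are a compact $K'$ and $s\in\NN$ such that $K$ is covered by $s$ left translates of $K'$, while $V$ contains infinitely many pairwise disjoint left translates of $K'$.
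\end{lem}

\begin{proof}
Choose a neighborhood $V'$ with $V'^2\subseteq V$. Cutting $K$ into finitely many small compact pieces and translating each of them close to $1$, we find $K'\subseteq V'$ and $s$. Since $V'$ is not contained in a compact set, we can inductively pick $v_i\in V'\setminus\bigcup_{j<i}v_jK'K'^{-1}$. The sets $v_iK'$ are as required.
\end{proof}

\medskip
{\bf (B)} We next treat groups that map into a group in which conjugation cannot shrink sets by much.

\begin{lem}\label{L:metric}
Let $\pi\colon G\to M$ be a continuous homomorphism, where $M$ is locally compact or has a compatible two-sided invariant metric. If $G/\ker\pi$ is not locally compact, then $G$ is compact-null.
\end{lem}

\begin{proof}
By Lemma \ref{L:lift}(1) we may assume that $\pi$ is injective and $G$ is not locally compact.

Suppose first that $M$ has a two-sided invariant metric or is a Lie group. In the second case, equip $M$ with a left-invariant Riemannian distance truncated at $1$. Pull the metric back to a continuous left-invariant metric $\rho$ on $G$. For compact $A\subseteq G$, let $P_r(A)$ be the largest size of a subset of $A$ whose points are at $\rho$-distance at least $r$ from each other.

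There are a neighborhood $W$ and constants $c,r_0>0$ such that
\begin{equation}\label{E:pack}
P_r(Ah)\le cP_r(A)\quad\text{for all compact } A,\ h\in W,\ 0<r\le r_0.
\end{equation}
In the two-sided invariant case this is clear. In the Lie case, choose $W$ with relatively compact image. The right translations by elements of $\pi(W)$ are $\ell$-Lipschitz for some $\ell\ge1$, so $P_r(Ah)\le P_{r/\ell}(A)$. The set $A$ is covered by $P_r(A)$ balls of radius $r$. For small $r$, each of these contains a bounded number of $r/\ell$-separated points, by left invariance and comparison with a Euclidean ball. This proves \eqref{E:pack}.

We now check the hypothesis of Lemma \ref{L:amplify}. Given $K,a,b,V$, apply Lemma \ref{L:disjoint} to $aKb$, and take pairwise disjoint sets $v_1K',\dots,v_tK'\subseteq V$. Let $r\le r_0$ be smaller than the $\rho$-distances between these compact sets. Let $E\subseteq K'$ be $r$-separated of size $P_r(K')$. The set $S=\bigcup_i v_iE\subseteq V$ is $r$-separated and has $t|E|$ elements. For $g,h\in W$,
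\[|S\cap g\,aKb\,h|\le P_r(aKbh)\le cs|E|.\]
So the uniform measure on $S$ gives mass at most $cs/t$ to each of these sets, and $t$ is arbitrary.

Finally, let $M$ be any locally compact group. By the Gleason--Yamabe theorem \cite{MZ}, it has an open subgroup $M_1$ with a compact normal subgroup $M_2$ such that $M_1/M_2$ is a Lie group. Put $G_i=\pi^{-1}(M_i)$. The open subgroup $G_1$ is not locally compact, so one of $G_1/G_2$ and $G_2$ is not locally compact. The first injects into a Lie group. The second injects into a compact metrizable group, which has a two-sided invariant metric. In either case $G_1$ is compact-null, by the cases already treated and Lemma \ref{L:lift}. Hence so is $G$.
\end{proof}

\medskip
{\bf (C)} Call $G$ {\bf residually locally compact} if its continuous homomorphisms into locally compact Polish groups separate points. The example in the introduction shows that conjugation can shrink sets arbitrarily in such a group. The shrinking is, however, measured by modular functions, and these are homomorphisms into an abelian group.

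\begin{pro}\label{P:res}
A residually locally compact group that is not locally compact is compact-null.
\end{pro}

\begin{proof}
Since $G\setminus\{1\}$ is Lindel\"of, countably many homomorphisms separate points. Taking finite products, we may assume that their kernels $N_n$ decrease, with $\bigcap_nN_n=\{1\}$. By Lemma \ref{L:metric} we may also assume that each $G/N_n$ is locally compact. Let $\pi_n$ be the quotient map and $\lambda_n$ a left Haar measure on $G/N_n$. Let $\Delta_n$ be the modular function, so that $\lambda_n(Aq)=\Delta_n(q)\lambda_n(A)$. Consider the continuous homomorphism
\[\chi\colon G\to\RR^\NN,\qquad\chi(g)=\big(\log\Delta_n(\pi_n(g))\big)_n,\]
and put $H=\ker\chi$. If $G/H$ is not locally compact, we are done by Lemma \ref{L:metric}. Otherwise, by (F3), there are a compact $C$ and a neighborhood $W\subseteq CH$.

We check the hypothesis of Lemma \ref{L:amplify} for this $W$. Given $K,a,b,V$, apply Lemma \ref{L:disjoint} to $aKbC$, and take pairwise disjoint sets $v_1K',\dots,v_tK'\subseteq V$. For $i\ne j$ the compact set $(v_iK')^{-1}v_jK'$ misses $1$, so it misses $N_n$ for large $n$. Fix $n$ so large that the sets $\pi_n(v_iK')$ are pairwise disjoint. Let $A$ be their union together with some compact subset of $\pi_n(V)$ of positive measure.

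Every $h\in W$ lies in $CH$, and $\Delta_n\circ\pi_n$ is trivial on $H$. So for $g,h\in W$,
\[\lambda_n\big(\pi_n(g\,aKb\,h)\big)\le\lambda_n\big(\pi_n(aKbC)\big)\le s\,\lambda_n(\pi_n(K'))\le\frac st\,\lambda_n(A).\]
By (F2), $A$ is the image of a compact subset of $V$. This subset carries a probability measure $\nu$ that projects to the normalized restriction of $\lambda_n$ to $A$. Then $\nu(g\,aKb\,h)\le s/t$, and $t$ is arbitrary.
\end{proof}

\medskip
{\bf (D)} We will use two structural results.

\begin{thm}[{\cite[Theorem 6.3]{GK}}]\label{GK}
A closed subgroup of the isometry group of a separable locally compact metric space is itself topologically isomorphic to the isometry group of such a space.
\end{thm}

\begin{thm}[\cite{KS}]\label{KS}
If $G$ is the isometry group of a separable locally compact metric space, then every neighborhood contains a closed subgroup $N$ such that the space $G/N$ is locally compact and the normalizer of $N$ is open.
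\end{thm}

We also use Theorem \ref{Criterion}, whose proof in Section \ref{S:criterion} is independent of this section. It says that a group with a non-convergent right-Cauchy sequence is compact-null. Here $(b_n)$ is {\bf right-Cauchy} if $b_mb_n^{-1}\to1$ as $m,n\to\infty$.

\begin{proof}[Proof of Theorem \ref{T:1}]
Suppose, towards a contradiction, that $G$ is neither locally compact nor compact-null. For $n\ge0$ choose $N_n\subseteq B(2^{-n})$ as in Theorem \ref{KS}, with normalizer $O_n$.

Let $\rho_n\le1$ be a compatible left-invariant metric on the group $O_n/N_n$. Define the distance between $aN_n$ and $bN_n$ to be $\rho_n(N_n,a^{-1}bN_n)$ if $a^{-1}b\in O_n$, and $1$ otherwise. This is a compatible $G$-invariant metric on $G/N_n$. Putting distinct summands at distance $1$, we get a continuous isometric action of $G$ on the separable locally compact metric space
\[Z=\bigsqcup_nG/N_n.\]

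Call $A\subseteq Z$ {\bf tame} if there is a neighborhood $W$ such that $Wy$ is relatively compact for every $y\in A$, and {\bf wild} otherwise. The set $Z$ is wild. Indeed, if the image of $W$ in $G/N_n$ is relatively compact, then $W$ is covered by finitely many left translates of $B(2^{-n})N_n\subseteq B(2^{-n+1})$. If this held for all $n$, then $G$ would be locally compact by (F1).

\smallskip
\emph{Claim 1. There are $n$ and a wild set $A$ such that $N_ny$ is tame for every $y\in A$.}

Suppose not, and start with $A_0=Z$. Given a wild set $A_n$, choose $z_n\in A_n$ such that $A_{n+1}=N_nz_n$ is wild. Then $z_{n+1}=c_nz_n$ for some $c_n\in N_n$. The sequence $b_n=c_{n-1}\cdots c_0$ is right-Cauchy, and $z_n=b_nz_0$. By Theorem \ref{Criterion}, it converges to some $b$.

Put $z=bz_0$ and choose a neighborhood $W$ such that $W^3z$ is relatively compact. For large $n$ we have $z_n\in Wz$ and $N_n\subseteq W$. Then $Wy\subseteq W^3z$ for all $y\in A_{n+1}$, so $A_{n+1}$ is tame. This contradiction proves Claim 1.

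\smallskip
Fix $n$ and $A$ as in Claim 1, and put $H=N_n$. By Lemma \ref{L:lift}(2), $H$ is not compact-null. For $y\in A$ let $M_y$ be the pointwise stabilizer in $H$ of the orbit $Hy$. It is a closed normal subgroup of $H$.

\smallskip
\emph{Claim 2. For every $y\in A$ the group $H/M_y$ is locally compact.}

Let $W$ witness that $Hy$ is tame. By Theorems \ref{GK} and \ref{KS}, applied to $H$, there is a closed subgroup $H'\subseteq H\cap W$ with $H/H'$ locally compact. For $y'\in Hy$ the set $\overline{H'y'}$ is compact and $H'$-invariant. Letting $y'$ run over a countable dense subset of $Hy$, we obtain a continuous homomorphism
\[H'\to\prod_{y'}\Iso\big(\overline{H'y'}\big)\]
into a compact metrizable group. Its kernel is $H'\cap M_y$.

By Lemma \ref{L:lift}(2), $H'$ is not compact-null. So Lemma \ref{L:metric} shows that $H'/(H'\cap M_y)$ is locally compact. Two applications of (F3) give $H=CM_y$ with $C$ $\sigma$-compact. Thus $H/M_y$ is $\sigma$-compact, and Claim 2 follows from (F1).

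\smallskip
Put $M=\bigcap_{y\in A}M_y$. By Claim 2, $H/M$ is residually locally compact. It is not compact-null, by Lemma \ref{L:lift}(1). Hence it is locally compact, by Proposition \ref{P:res}.

By (F3) there are a compact $C$ and a neighborhood $V$ with $H\cap V\subseteq CM$. By (F3) again, there are a compact $C'$ and a neighborhood $W\subseteq C'(H\cap V)$. Since $M$ fixes $A$ pointwise, $Wy\subseteq C'Cy$ for every $y\in A$. So $A$ is tame, contrary to its choice.
\end{proof}

\section{Proof of Theorem \ref{T:2}}

{\bf (A)} We first prove the closure properties.

For (1), if $G/N$ is compact-null then so is $G$, by Lemma \ref{L:lift}(1). Otherwise $G/N$ is locally compact. Then $G$ is locally compact if $N$ is, and compact-null if $N$ is, by Lemma \ref{L:lift}(2).

For (2), if one of the quotients $G/N$ is compact-null, then so is $G$. Otherwise they are all locally compact, and Proposition \ref{P:res} applies.

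For (3), abelian Polish groups belong to $\mathcal C$ by Lemma \ref{L:metric}. A solvable Polish group has a finite series of closed normal subgroups with abelian factors, so it belongs to $\mathcal C$ by (1). Let $\pi$ be a continuous homomorphism from $G$ into a solvable or locally compact Polish group. Then $G/\ker\pi\in\mathcal C$, in the first case because it is solvable, and in the second by Lemma \ref{L:metric}. Now apply (2).

\medskip
{\bf (B)} For (4), let $G$ be the diffeomorphism group of the manifold $X$, and let $H$ be the stabilizer of a point $x$. The action on $X$ is transitive, so $G/H$ is homeomorphic to $X$ by Effros' theorem. Taking the $k$-jet at $x$ is a continuous homomorphism from $H$ into a Lie group. Let $M$ be the intersection of the kernels of these homomorphisms. Then $H/M$ is residually locally compact.

If $H/M$ were locally compact, then by (F3) some neighborhood in $H$ would be contained in $CM$ with $C$ compact. For each $k$, the $k$-jets of its elements would form a bounded set. But a neighborhood restricts only finitely many derivatives. So for large $k$ it contains diffeomorphisms that fix $x$ and have arbitrarily large $k$-th derivative there. Hence $H/M$ is compact-null by Proposition \ref{P:res}, and so are $H$ and $G$ by Lemma \ref{L:lift}. \qed

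\section{A dynamical criterion for Haar nullness}\label{S:criterion}

This section proves the criterion used in Claim 1 above. In \cite[Section 5]{KMPZ} a right-Cauchy sequence moves the coordinates of a Bernoulli shift. We insert its increments, at random, into an infinite product. A translate $gKh$ of positive measure then has to accommodate almost all of the increments, and this confines the image of the sequence under $h$ to a region that is known in advance.

\begin{thm}\label{Criterion}
If $G$ contains a right-Cauchy sequence that does not converge, then $G$ is compact-null.
\end{thm}

\begin{proof}
Let $(b_m)$ be such a sequence. It has no $d$-Cauchy subsequence, since that subsequence would be $D$-Cauchy and the whole sequence would converge. Passing to a subsequence and rescaling $d$, we may assume that $d(b_l,b_m)\ge10$ for $l\ne m$.

Let $K\neq\emptyset$ be compact and put $L=K^{-1}K$. Let $(q_i)_{i\ge1}$ be dense in $G$. Choose $s_n$ so that the compact set
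\[T_n=KL^n\{q_1,\dots,q_n\}\]
is covered by $s_n$ open $d$-balls of radius $1$.

\smallskip
\emph{The measure.} We will choose indices $k_1<k_2<\cdots$ with $k_{n+1}>k_n+2s_n$. Given these, put
\[a_n=b_{k_n},\qquad c_n=a_{n+1}a_n^{-1},\qquad F_n=\{b_ma_n^{-1}:k_n<m\le k_n+2s_n\},\]
and let $X_n=\{1,c_n\}\cup F_n$.

Once $k_1,\dots,k_{n+1}$ are chosen, pick $\eta_n>0$ so that $d(t,1)\le\eta_n$ implies
\begin{align}
D(pt,p)&<2^{-n}&&\text{for all } p\in X_1\cdots X_n,\label{E:a}\\
d(ta,a)&<2^{-n-1}&&\text{for } a\in\{a_n,a_{n+1}\}.\label{E:b}
\end{align}
Then pick $k_{n+2}$ so large that
\[d(b_mb_{k_{n+2}}^{-1},1)<2^{-n}\min(\eta_1,\dots,\eta_n)\quad\text{for all } m\ge k_{n+2}.\]
It follows that every $t\in X_{n+2}\cdots X_m$ satisfies $d(t,1)\le\eta_n$.

Let $x_1,x_2,\dots$ be independent. With probability $1/3$ each, $x_n$ is equal to $1$, is equal to $c_n$, or is drawn uniformly from $F_n$. Put $p_n=x_1\cdots x_n$. If $x_{n+1}=1$, then $D(p_m,p_n)<2^{-n}$ for all $m\ge n$, by \eqref{E:a}. Almost surely this happens for infinitely many $n$, so $(p_n)$ converges almost surely. Let $x$ be the limit and $\mu$ its distribution. On the event $x_{n+1}=1$ we have, almost surely,
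\[x=p_{n-1}x_nt\quad\text{with } d(t,1)\le\eta_n.\]

\smallskip
\emph{Good elements.} Suppose that $\mu(gKh)>0$. By L\'evy's zero-one law, we can fix values of $x_1,x_2,\dots$ and an index $n_0\ge1$ such that
\[\mathbb P(x\in gKh\mid x_1,\dots,x_{n-1})>17/18\quad\text{for all } n\ge n_0.\]
For $n\ge n_0$, call $f\in X_n$ \emph{good} if $p_{n-1}ft\in gKh$ for some $t$ with $d(t,1)\le\eta_n$.

If $f$ is not good then, conditionally on the fixed values $x_1,\dots,x_{n-1}$, the event $\{x_n=f,\ x_{n+1}=1\}$ is almost surely disjoint from $\{x\in gKh\}$. For $f=1$ and for $f=c_n$ this event has probability $1/9$. The union of these events over half of $F_n$ has probability $1/18$. Therefore $1$ and $c_n$ are good, and so are more than $s_n$ elements of $F_n$.

By \eqref{E:b} and left invariance, every good $f\in X_n$ satisfies
\begin{equation}\label{E:good}
d(g^{-1}p_{n-1}fa,\,Kha)<2^{-n-1}\quad\text{for } a\in\{a_n,a_{n+1}\}.
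\end{equation}

\smallskip
\emph{Locating $ha_n$.} Apply \eqref{E:good} with $(f,a)=(1,a_{n+1})$ and with $(f,a)=(c_n,a_n)$. In both cases $fa=a_{n+1}$, so the sets $Kha_{n+1}$ and $Kha_n$ are at distance less than $2^{-n}$. Thus
\[d(ha_{n+1},Lha_n)<2^{-n}\quad\text{for all } n\ge n_0.\]
By induction and left invariance, $d(ha_n,L^{n-n_0}ha_{n_0})<1$ for all $n\ge n_0$. Choose $i$ with $d(ha_{n_0},q_i)<1$ and fix $n\ge\max(i,n_0)$. Since $1\in L$, every point of $Kha_n$ is within distance $2$ of $T_n$.

By \eqref{E:good}, for each good $f\in F_n$ the point $g^{-1}p_{n-1}fa_n$ is within distance $3$ of $T_n$. It therefore lies in one of $s_n$ balls of radius $4$. These points have the form $g^{-1}p_{n-1}b_m$ for distinct $m$, so their mutual distances are at least $10$. Hence at most $s_n$ elements of $F_n$ are good, a contradiction.
\end{proof}

\section{Arbitrary Polish groups}

{\bf (A)} We turn to Theorem \ref{T:3}. If a compact subgroup is not Haar null, we find small elements that expand its conjugates. We then trap one of these elements, together with most of the subgroup it expands, inside a single compact group, where expansion is impossible. Indices below take values in $\NN\cup\{\infty\}$.

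\begin{lem}\label{L:index}
If $A$ and $B$ are conjugate closed subgroups of a compact group $C$, then $[B:A\cap B]\le[A:A\cap B]$.
\end{lem}

\begin{proof}
We may assume that $k=[A:A\cap B]$ is finite. Suppose first that $C$ is a Lie group. Then $A$ and $B$ have the same dimension and the same number of components. The group $A\cap B$ has that dimension too, so it is open in both, and the two indices are equal.

In general, suppose that $b_0,\dots,b_k\in B$ satisfy $b_i^{-1}b_j\notin A$ for $i\ne j$. By the Peter--Weyl theorem there is a closed normal subgroup $N$ such that $C/N$ is a Lie group and $b_i^{-1}b_j\notin AN$ for $i\ne j$. The intersection of the images of $A$ and $B$ in $C/N$ has index at most $k$ in the first and more than $k$ in the second. This contradicts the Lie case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Suppose that $G$ is not locally compact and that the compact subgroup $K$ is not Haar null.

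\smallskip
\emph{Claim. For every neighborhood $W$ there are a conjugate $A$ of $K$ and a constant $c$ with the following property. For every $t\in\NN$ there is $h\in W$ such that $B=h^{-1}Ah$ satisfies}
\[[A:A\cap B]\le c\quad\text{and}\quad[B:A\cap B]\ge t.\]

By Lemma \ref{L:amplify} there are $a,b\in G$, a neighborhood $V$ and $\varepsilon>0$ such that every probability measure with compact support in $V$ gives mass greater than $\varepsilon$ to some set $gaKbh$ with $h\in W$. Put $A=b^{-1}Kb$. Such a set is a left coset of $h^{-1}Ah$.

Choose a neighborhood $V'$ with $\overline{V'}^{\,2}\subseteq V$. Let $\lambda$ be the Haar probability measure of $A$ and put $S=A\cap\overline{V'}$, so that $\lambda(S)>0$. Given $l$, choose $v_1,\dots,v_l\in V'$ in distinct left cosets of $A$. This is possible because $G$ is not locally compact. Consider the distribution of $v_iu$, where $i$ is uniform and $u$ is independent of $i$ with distribution $\lambda(\,\cdot\mid S)$. It gives mass greater than $\varepsilon$ to some coset $xB$, where $B=h^{-1}Ah$ and $h\in W$.

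For at least $\varepsilon l/2$ indices $i$ we then have
\[\lambda(A\cap v_i^{-1}xB)\ge\varepsilon\lambda(S)/2.\]
Each of these sets is a left coset of $A\cap B$, so $[A:A\cap B]\le c:=2/(\varepsilon\lambda(S))$. The corresponding sets $v_iA\cap xB$ are distinct left cosets of $A\cap B$ inside $xB$, so $[B:A\cap B]\ge\varepsilon l/2$. As $l$ is arbitrary, the Claim follows.

\smallskip
We now choose neighborhoods $W_n$ and measures $\nu_n$ inductively. Given $W_n$, take $A_n$ and $c_n$ from the Claim, and let $\lambda_n$ be the Haar probability measure of $A_n$. Put $S_n=A_n\cap\overline{W_n}$ and $e_n=2/\lambda_n(S_n)$. Choose $h_n\in W_n$ such that $B_n=h_n^{-1}A_nh_n$ satisfies
\begin{equation}\label{E:index}
[A_n:A_n\cap B_n]\le c_n,\qquad[B_n:A_n\cap B_n]>c_ne_n^2.
\end{equation}
Let
\[\nu_n=\tfrac13\big(\delta_1+\delta_{h_n}+\lambda_n(\,\cdot\mid S_n)\big).\]
At each step we take $W_n$ so small that the supports of these measures satisfy \eqref{E:conv}. Let $\mu$ be the distribution of $x_1x_2\cdots$ under $\prod_n\nu_n$.

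Since $K$ is not Haar null, $\mu(gKh)>0$ for some $g,h$. By L\'evy's zero-one law and Fubini's theorem, there are $n$ and $p,t\in G$ such that the set $C=p^{-1}gKht^{-1}$ has $\nu_n(C)>5/6$. We drop the subscript $n$ from $A,B,S,c,e$. The set $C$ contains $1$, contains $h_n$, and contains more than half of $S$. It is a coset of a conjugate of $K$ and contains $1$, so it is a compact subgroup.

The group $A'=A\cap C$ has index at most $e$ in $A$. Its conjugate $B'=h_n^{-1}A'h_n$ lies in $C$ and has index at most $e$ in $B$. Therefore
\[[A':A'\cap B']\le[A:A\cap B']=[A:A\cap B]\,[A\cap B:A\cap B']\le ce.\]
The subgroups $A'$ and $B'$ are conjugate in $C$, so Lemma \ref{L:index} gives $[B':A'\cap B']\le ce$. Thus
\[[B:A\cap B]\le[B:A'\cap B']\le ce^2,\]
contradicting \eqref{E:index}.
\end{proof}

\medskip
{\bf (B)} For the category question we can also restrict the local geometry of a counterexample.

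\begin{pro}\label{P:meager}
Suppose that some compact $K\subseteq G$ is not Haar meager. Then for every neighborhood $U$ there is a neighborhood $V$ such that each power $V^j$ is covered by finitely many left translates of $U$.
\end{pro}

\begin{proof}
Suppose that this fails for $U$. Choose a neighborhood $W$ with $W^4\subseteq U$, let $(q_i)_{i\ge1}$ be dense in $G$, and put $L_n=\bigcup_{i\le n}q_i^{-1}K^{-1}Kq_i$.

We choose finite sets $F_n$ inductively. Take a neighborhood $V_n$ so small that \eqref{E:conv} holds for $p\in F_1\cdots F_{n-1}$ and $x\in V_n$. Take $j_n$ such that $V_n^{j_n}$ is not covered by finitely many left translates of $U$. Let $s_n$ left translates of $W$ cover $L_n^{j_n}$. Now choose a finite $F_n\subseteq V_n$, containing $1$, such that $F_n^{j_n}$ contains $s_n+1$ points with $y^{-1}y'\notin U$ for any two distinct ones.

The map $\phi\colon\prod_nF_n\to G$ given by $\phi((x_n))=x_1x_2\cdots$ is continuous. For some $g,h$ the closed set $\phi^{-1}(gKh)$ is not meager, so it contains a cylinder. Hence there is $p\in G$ such that $p\in gKh$ and $pF_n\subseteq gKh$ for all large $n$. This gives $F_n\subseteq h^{-1}K^{-1}Kh$.

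Write $h=q_iw$ with $w\in W$. For large $n$ we get $F_n^{j_n}\subseteq w^{-1}L_n^{j_n}w$, and this set is covered by $s_n$ left translates of $W^2$. Two of the $s_n+1$ chosen points then satisfy $y^{-1}y'\in W^4\subseteq U$, a contradiction.
\end{proof}

A connected group is locally bounded in the sense of \cite{Ro} exactly when some neighborhood is contained in a power of every neighborhood. By Proposition \ref{P:meager} and (F1), the category question therefore has a positive answer for all connected locally bounded Polish groups.

The proof of Proposition \ref{P:meager} uses every element of $F_n$, whereas a set of positive measure need only accommodate most of them. This leaves the following question.

\begin{question}
Does the conclusion of Proposition \ref{P:meager} hold whenever $G$ has a compact subset that is not Haar null?
\end{question}

\end{document}
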